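\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\bT}{\mathbf T}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bC}{\mathbf C}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\title[Sharp Strichartz estimates for the sublaplacian]{Sharp Strichartz estimates for the sublaplacian on complex spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact loss of derivatives in the $L^p_tL^q_z$ estimates for the Schr\"odinger equation associated with the sublaplacian on $S^{2n+1}$, for all $n\ge1$, $2\le p\le\infty$ and $2\le q<\infty$. Regularity is measured in the two-parameter Sobolev scale of Casarino and Peloso, and only the borderline value of one parameter is left undecided. For admissible pairs and data with spectrum in a proper cone, the critical loss is $n/((n+1)p)$.
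\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

On a compact manifold, space-time bounds for Schr\"odinger waves usually cost derivatives. The exact cost is known in few cases, notably on tori and round spheres. Here we compute it for the equation
\begin{equation}\label{eq}
i\partial_tv+\cL v=0,\qquad v(0,\cdot)=v_0,
\end{equation}
on the unit sphere $S^{2n+1}\subset\bC^{n+1}$, $n\ge1$, where $\cL$ is the sublaplacian
$$
\cL=-\sum_{j<k}\big(M_{jk}\overline M_{jk}+\overline M_{jk}M_{jk}\big),\qquad M_{jk}=\bar z_j\partial_{z_k}-\bar z_k\partial_{z_j}.
$$

The space $L^2(S^{2n+1})$ is the orthogonal sum of the spaces $\cH^{\ell,\ell'}$ of spherical harmonics of bidegree $(\ell,\ell')$, on which $\cL$ acts by $\lambda_{\ell,\ell'}=2\ell\ell'+n(\ell+\ell')$. Let $\pi_{\ell,\ell'}$ be the corresponding projections. Given $M>1$, let $\mathcal V$ be the cone $\{\ell/M<\ell'<M\ell\}$ and let $\mathcal E$ be its complement in $\mathbf N^2$. Casarino and Peloso \cite{CP} introduced the norms
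$$
\|f\|_{\mathcal X^{(r,s)}}^2=\sum_{\mathcal V}(1+\lambda_{\ell,\ell'})^r\|\pi_{\ell,\ell'}f\|_2^2+\sum_{\mathcal E}(1+\lambda_{\ell,\ell'})^s\|\pi_{\ell,\ell'}f\|_2^2
$$
and studied, for solutions of \eqref{eq} on a bounded interval $I$ of positive length, the estimate
\begin{equation}\label{str}
\|v\|_{L^p(I,L^q(S^{2n+1}))}\le C\|v_0\|_{\mathcal X^{(r,s)}}.
\end{equation}
Throughout, $Q=2n+2$ is the homogeneous dimension and $\delta=\frac12-\frac1q$.

\begin{theorem}\label{main}
Let $n\ge1$, $M>1$, $2\le p\le\infty$, $2\le q<\infty$, and set
$$
r_{p,q}=\max\Big\{n\delta,\ (2n+1)\delta-\frac12,\ (2n+1)\delta-\frac2p\Big\}.
$$
Then \eqref{str} holds if $r>r_{p,q}$ and $s\ge Q\delta$. It fails if $r<r_{p,q}$ or $s<Q\delta$.

In particular, for admissible pairs, that is, when $2/p+Q/q=Q/2$, the thresholds are $r=\frac{n}{(n+1)p}$ and $s=\frac2p$.
\end{theorem}

We deduce this from a bound which involves no cone and describes the transition from $\mathcal V$ to the axes. For powers of two $1\le A\le B$, let $\mathcal C_{p,q}(A,B)$ be the best constant in
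$\|e^{it\cL}f\|_{L^p([0,2\pi],L^q)}\le C\|f\|_2$
for $f$ with spectrum in
$$
A\le\min(\ell,\ell')+1<2A,\qquad B\le\max(\ell,\ell')+1<2B.
$$

\begin{theorem}\label{block}
For $2\le p,q\le\infty$ and $\eps>0$ we have
\begin{align}
\mathcal C_{p,q}(A,B)&\le C_\eps B^\eps(A^nB^{n+1})^\delta\big(A^{-(n+1)\delta}+A^{-1/2}+A^{-2/p}\big),\label{upper}\\
\mathcal C_{p,q}(A,B)&\ge c\,(A^nB^{n+1})^\delta\big(A^{-(n+1)\delta}+A^{-1/2}+(AB)^{-1/p}\big).\label{lower}
\end{align}
\end{theorem}

The two bounds agree, up to $B^\eps$, when $A\approx B$. They agree for all $A,B$ when $2/p\ge\min\{1/2,(n+1)\delta\}$, and hence for every admissible pair.

Let us compare with earlier work. For admissible pairs, \cite[Theorem 1.1]{CP} gives \eqref{str} with $s=2/p$ and $r>\frac{2n}{(n+1)p}$ if $n>1$, or $r\ge\frac4{3p}$ if $n=1$. The best previous bound known to us follows from the work of Mizutani and Tzvetkov \cite[\S2]{MT} on degenerate metrics. Applied to $\cL$, it controls the left side of \eqref{str} by the classical $H^{1/p}$ norm, and so allows $r=1/p$. Both results rest on short-time dispersive estimates. The obstruction behind the value of $s$ is that certain solutions are merely transported. It was found by Bahouri, G\'erard and Xu \cite{BGX} on the Heisenberg group; see also \cite{GG}.

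For the Laplace--Beltrami operator on spheres, the sharp $L^4_{t,z}$ estimate is due to Burq, G\'erard and Tzvetkov \cite{BGT1}, and Huang and Sogge \cite{HS} treated all $L^q_{t,z}$. Their exponent in dimension $2n+1$ equals $r_{q,q}$. Those proofs use the fact that the eigenvalues are essentially squares, so that few pairs of them have a given sum. This fails for $\cL$, whose eigenvalues are essentially products. Moreover, the sharp bounds of Casarino \cite{Ca} for a single projection $\pi_{\ell,\ell'}$ in the cone have exponent $(n-\frac12)\delta$ for small $q$, so they do not detect the threshold.

Our upper bounds all come from the case $p=4$, $q=2(n+1)/n$. On $S^3$ we expand products of harmonics by means of Clebsch--Gordan coefficients, as Deng, Zhang and Zhao \cite{DZZ} did for the Laplace--Beltrami operator. We need pointwise bounds for these coefficients. Where they are large, the interacting frequencies lie near a hyperbola, and we count them using Weil's bound for Kloosterman sums. Higher dimensions are reduced to $S^3$ by averaging over great $3$-spheres.

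Section \ref{prelim} collects preliminary facts. Sections \ref{three} and \ref{higher} prove the critical estimate for $n=1$ and $n\ge2$ respectively. The upper bounds are completed in Section \ref{strich}, and optimality is proved in Section \ref{final}.

We write $U\lesssim V$ for $U\le CV$, and $U\approx V$ if also $V\lesssim U$. The notation $U\lessapprox V$ means that $U\le C_\eps B^\eps V$ for every $\eps>0$. Spheres, compact groups and $\bT=\mathbf R/2\pi\bZ$ carry their invariant probability measures.

\section{Preliminary facts and notation}\label{prelim}

\subsection{\it Spectral parameters}
To $a=(\ell,\ell')$ we attach
$$
k=\ell+\frac n2,\qquad k'=\ell'+\frac n2,\qquad m=k'-k,
$$
with a subscript $a$ when needed. Thus $\lambda_a=2kk'-n^2/2$, and $f(e^{i\omega}z)=e^{-im\omega}f(z)$ for $f\in\cH^a$. The $\cH^a$ are inequivalent irreducible $U(n+1)$-modules of dimension $d_a\approx(kk')^{n-1}(k+k')$.

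For $1\le A\le B$, an \emph{$(A,B)$-block} is a set $\Gamma$ of indices on which $k\approx A$ and $k'\approx B$. We put
$$
N=\sqrt{AB},\qquad \cS=A^nB^{n+1}.
$$
Complex conjugation exchanges $\ell$ and $\ell'$ and reverses time, so it suffices to study such blocks.

We have $2\lambda_a=(k+k')^2-m^2-n^2$, and an integer of size $O(B^2)$ is a sum of two squares in $\lessapprox1$ ways. Squaring and using Plancherel's theorem, as in \cite{Bo,BGT1}, we get for each fixed $m$
\begin{equation}\label{squares}
\Big\|\sum_{m_a=m,\ k_a+k_a'\lesssim B}\nu_ae^{it\lambda_a}\Big\|_{L^4(\bT)}\lessapprox\|\nu\|_{\ell^2}.
\end{equation}

\subsection{\it Zonal functions}
The kernel of $\pi_a$ is $Z_a(\zeta)$, where $\zeta=\langle z,w\rangle$ and $Z_a=Z_a^{(n)}$ is a polynomial in $\zeta,\bar\zeta$ with $|Z_a|\le Z_a(1)=\|Z_a\|_2^2=d_a$.

\begin{lemma}\label{zonal}
{\rm(i)} $n!\,Z^{(n)}_{\ell,\ell'}=\partial_\zeta^{n-1}Z^{(1)}_{\ell+n-1,\ell'}$.

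{\rm(ii)} If $a$ lies in an $(A,B)$-block and $\varrho\ge1/N$, then
$$
\int_{1-|\zeta|^2\le4\varrho^2}|Z_a(\langle z,w\rangle)|^2\,dz\lesssim d_a\,\varrho\sqrt{B/A}.
$$
\end{lemma}

\begin{proof}
The expansion of the Poisson kernel of the ball at the point $xz$, where $x\in\bC$ and $|x|<1$, reads
$$
\sum Z^{(n)}_{\ell,\ell'}(\zeta)x^\ell\bar x^{\ell'}=(1-|x|^2)(1-x\zeta-\bar x\bar\zeta+|x|^2)^{-n-1}.
$$
Differentiation in $\zeta$ gives (i).

In (ii) we may assume that $\varrho\sqrt{B/A}$ is small. The function $u(\theta)=(\sin\theta)^{n-1/2}(\cos\theta)^{1/2}Z_a(\cos\theta)$ solves Jacobi's equation $u''+Gu=0$, where
$$
G=(k+k')^2-\frac{(n-1)^2-\frac14}{\sin^2\theta}-\frac{m^2-\frac14}{\cos^2\theta}=4kk'-m^2\tan^2\theta+O(\theta^{-2})
$$
for $\theta\le1$; see \cite[\S4.24]{Sz}. On $[C/N,c\sqrt{A/B}]$ we have $G\approx N^2$ and $\int|G'|\lesssim N^2$. Hence $u'^2+Gu^2$ varies there by a bounded factor. For $\theta\approx1/N$ we have $|u|\lesssim d_aN^{1/2-n}$, and the equation then gives $|u'|\lesssim d_aN^{3/2-n}$. Therefore $|Z_a(\cos\theta)|\lesssim d_a(N\theta)^{1/2-n}$ for all $\theta\le c\sqrt{A/B}$. Integrate the square against $\theta^{2n-1}d\theta$ and use $d_aN^{1-2n}\approx\sqrt{B/A}$.
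\end{proof}

\subsection{\it Smooth projections and embeddings}
Given a block $\Gamma$, let $P$ act on $\cH^b$ by $\psi((1+\lambda_b)/N^2)\tilde\psi(m_b/B)$. Here $\psi\in C_c^\infty(0,\infty)$ and $\tilde\psi\in C_c^\infty(\mathbf R)$ are real, and chosen so that this factor is $1$ on $\Gamma$. Call its support $\tilde\Gamma$.

The heat kernel of $\cL$ satisfies Gaussian bounds. Consequently the operators $F(\cL/N^2)$ are uniformly bounded on $L^1$ when $F$ ranges over a bounded subset of $C_c^\infty(\mathbf R)$; see \cite{CKS,DOS}. The second factor of $P$ is a convolution along the circles $e^{i\omega}z$ with a kernel of bounded $L^1$ norm. Thus $P$ is uniformly bounded on every $L^q$. Its kernel is $O(\sum_{\tilde\Gamma}d_b)=O(\cS)$, whence the Bernstein inequality
\begin{equation}\label{bern}
\|Pf\|_{q_2}\lesssim\cS^{1/q_1-1/q_2}\|f\|_{q_1},\qquad1\le q_1\le q_2\le\infty.
\end{equation}
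The heat kernel bound also gives the non-isotropic Sobolev inequality \cite[Ch.~II]{VSC}
\begin{equation}\label{sob}
\|f\|_q\lesssim\|(1+\cL)^{Q\delta/2}f\|_2,\qquad2\le q<\infty.
\end{equation}

\section{The estimate on $S^3$}\label{three}

In this section $n=1$.

\begin{proposition}\label{S3}
If $f$ has spectrum in an $(A,B)$-block $\Gamma$, then
$$
\|e^{it\cL}f\|_{L^4(\bT\times S^3)}^4\lessapprox B^2A^{-1}\|f\|_2^4.
$$
\end{proposition}

For bounded $A$ this follows from \eqref{bern}, so let $A$ be large. Split $\Gamma$ into boundedly many parts, conjugate if necessary, and change $A,B$ by bounded factors. We may then assume that on $\Gamma$
\begin{equation}\label{small}
m\ge0,\qquad|k-A|\le\eps_0A,\qquad|k'-B|\le\eps_0B,
\end{equation}
where $\eps_0$ is a small absolute constant, fixed in Step 2.

The proof has four steps. Step 1 bounds exponential sums with frequencies near a hyperbola, and Step 2 bounds Clebsch--Gordan coefficients. Step 3 combines the two for data of nearly extremal weight. Step 4 removes that restriction.

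\step1 We begin with the arithmetic estimate.

\begin{lemma}\label{arith}
Let $B^{-1/2}\lesssim\varphi\lesssim1$. Suppose that on $\cQ\subset\Gamma$ the product $kk'$ varies by $O(\varphi AB)$ and $m$ varies by $O(\varphi B^{4/3})$. Then
$$
U=\sum_{a\in\cQ}\nu_ae^{i(m_a\omega+\lambda_at)}\quad\text{satisfies}\quad\|U\|_{L^4(\bT^2)}^4\lessapprox\varphi B\,\|\nu\|_{\ell^2}^4.
$$
\end{lemma}

\begin{proof}
Let $U_J$ be the part of $U$ with $m\in J$. If $J$ is an interval of length $O(\varphi B)$, the bound for $U_J$ follows from Bernstein's inequality and Plancherel's theorem in $\omega$, Minkowski's inequality and \eqref{squares}.

At the cost of a logarithm, assume that $m_0\le m\le2m_0$ on $\cQ$. Let $K$ be a large constant. A Whitney decomposition, as in \cite{TVV}, gives $U^2=\sum U_JU_{J'}$, where $J,J'$ are dyadic intervals of a common length $L\ge K\varphi B$. Their distance is at most $2L$, and at least $L$ unless $L$ is minimal. For fixed $L$ the sets $J+J'$ have bounded overlap. Also $\|U_JU_{J'}\|_2=\|U_J\overline U_{J'}\|_2$. By Plancherel and Cauchy--Schwarz it therefore suffices to prove the following claim.

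\emph{Let $K\varphi B\le\mu\le m_0$, $\mu\lesssim\varphi B^{4/3}$ and $E\in\bZ$. The number of $(a,c)\in\cQ^2$ with $m_a-m_c=\mu$, $\lambda_a-\lambda_c=E$ and $m_c$ in a given interval of length $\mu$ is $\lessapprox\varphi B$.}

\smallskip
\emph{Reduction to a congruence.} Put $x=k_a-k_c$, $y=k_a'+k_c$ and $\sigma=k_c$. Then
\begin{equation}\label{xy}
xy+\mu\sigma=E/2.
\end{equation}
The integers $x,y$ determine $(a,c)$ and satisfy $xy\equiv E'\pmod\mu$, where $E'=(E-\mu)/2$.

Regard $k=\frac12(\sqrt{m^2+4kk'}-m)$ as a function of $m$ and $kk'$. Its partial derivatives are comparable to $-A/B$ and $1/B$. Hence $-x\approx\mu A/B$ for large $K$, and $\sigma$ ranges over an interval of length $O(\mu A/B)$. Fix a value $\tau$ of $kk'$ on $\cQ$ and set
$$
e=\frac\tau\sigma-\sigma,\qquad Y(\sigma)=\tfrac12\Big(\sqrt{(e+\mu)^2+4\tau}+\sqrt{e^2+4\tau}+\mu\Big).
$$
Every solution has $m_c=e+O(\varphi B)$ and $y=Y(\sigma)+O(\varphi B)$. As long as $\sigma\approx A$ and $e\ge\mu/2$, differentiation gives
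\begin{equation}\label{Y}
\mu/A\lesssim-Y'\lesssim B/A,\qquad|Y''|\lesssim B/A^2.
\end{equation}

\emph{Covering by parallelograms.} From now on \eqref{xy} defines $\sigma$ as a function on $\mathbf R^2$. Let
$\Lambda=A\min(\varphi^{1/2},K^{-1/2}\mu/B)$, so that $\Lambda\ge\varphi A$. Choose a maximal family of solutions $(x_i,y_i)$ whose values $\sigma_i$ are $\Lambda$-separated. It has $O(1+\mu\varphi^{-1/2}B^{-1})$ members. Put
$$
s_i=-\frac{x_i(y-y_i)+y_i(x-x_i)}\mu,\qquad
\Omega_i=\big\{|s_i|\le C\Lambda,\ |y-y_i-Y'(\sigma_i)s_i|\le C\varphi B\big\}.
$$
A solution with $|\sigma-\sigma_i|\le\Lambda$ satisfies $|y-y_i|\lesssim\Lambda B/A$ and, by \eqref{xy}, $|x-x_i|\lesssim\mu\Lambda/B$. These two bounds imply
$$
|\sigma-\sigma_i-s_i|=|x-x_i||y-y_i|/\mu\lesssim\Lambda^2/A\le\varphi A.
$$
By \eqref{Y} and Taylor's formula, such a solution lies in $\Omega_i$, for a constant $C$ independent of $K$.

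The same two bounds hold on the concentric double $2\Omega_i$. So, for large $K$, on $2\Omega_i$ we have
$$
|\sigma-\sigma_i|\lesssim\Lambda,\quad|y-Y(\sigma)|\lesssim\varphi B,\quad x<0,\quad y\approx B,\quad e\ge\mu/2.
$$
Thus the sets $2\Omega_i$ have bounded overlap, and their union $\Omega$ has diameter $O(\mu)$. By \eqref{Y},
$$
\partial_y(y-Y(\sigma))=1+Y'x/\mu\ge1,\qquad-\partial_x(y-Y(\sigma))=-Y'y/\mu\gtrsim1
$$
on every horizontal or vertical segment with endpoints in $\Omega$. Hence all horizontal and vertical sections of $\Omega$ have measure $O(\varphi B)$.

\smallskip
\emph{Poisson summation.} Let $w_i\ge0$ be an affine image of a fixed smooth bump, equal to $1$ on $\Omega_i$ and supported in $2\Omega_i$. Put $w=\sum w_i$. The number of solutions is at most
\begin{equation}\label{poisson}
\frac1{\mu^2}\sum_{h\in\bZ^2}S(h)\widehat w(h/\mu),\qquad S(h)=\sum_{\substack{x,y\bmod\mu\\xy\equiv E'}}e^{2\pi i(h_1x+h_2y)/\mu}.
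\end{equation}
For given $x$ the congruence has at most $\gcd(x,\mu)$ roots. So the terms with $h_2=0$ add up to at most
$$
\frac1\mu\sum_{x\in\bZ}\gcd(x,\mu)\int w(x,y)\,dy\lessapprox\varphi B.
$$
The same holds for $h_1=0$. The term $h=0$, which we have counted twice, is non-negative.

For the other terms we use Weil's bound \cite[Corollary 11.12]{IK}
$$
|\mathrm{Kl}(u,v;j)|\le d(j)\gcd(u,v,j)^{1/2}j^{1/2}.
$$
Here $d(j)$ is the number of divisors of $j$, and $\mathrm{Kl}(u,v;j)$ is the sum of $e^{2\pi i(ux+vy)/j}$ over the residues with $xy\equiv1\pmod j$. Sorting by $g=\gcd(x,\mu)$ gives
$S(h)=\sum_{g\mid\gcd(\mu,E',h_2)}g\,\mathrm{Kl}(h_1,h_2E'/g^2;\mu/g)$. Therefore
$$
|S(h)|\lessapprox\big(\mu\gcd(h_1,\mu)\gcd(h_2,\mu)\big)^{1/2}\le\mu^{1/2}\big(\gcd(h_1,\mu)+\gcd(h_2,\mu)\big).
$$
Let $\mathcal B$ be a symmetric convex body containing a centred disc of radius $\gtrsim1$. It contains $O(|\mathcal B|/g)$ lattice points for which $h_1$ is a non-zero multiple of $g$, and likewise for $h_2$. Hence
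$$
\sum_{h\in\mathcal B,\ h_1h_2\ne0}|S(h)|\lessapprox\mu^{1/2}|\mathcal B|.
$$
Apply this to the dyadic dilates of $\mathcal B_i=\mu(\Omega_i-(x_i,y_i))^\circ$, where $\circ$ denotes the polar body. This is allowed since $\operatorname{diam}\Omega_i\lesssim\mu$. We have $|\mathcal B_i|\approx\mu^2/|\Omega_i|$, while $\widehat w_i(h/\mu)$ is $O(|\Omega_i|)$ and decays rapidly off $\mathcal B_i$. So each $w_i$ contributes $\lessapprox\mu^{1/2}$ to the part of \eqref{poisson} with $h_1h_2\neq0$.

In all, the number of solutions is
$\lessapprox\varphi B+\mu^{1/2}+\mu^{3/2}\varphi^{-1/2}B^{-1}\lesssim\varphi B$.
\end{proof}

\step2 We next prove a uniform discrete WKB bound. The use of this method for Clebsch--Gordan coefficients goes back to \cite{SG}.

\begin{lemma}\label{wkb}
Let $\beta,V$ be real $C^2$ functions on $\cI=\{|x-x_0|\le c_1A\}$ such that
$$
\beta\approx A^2,\quad|\beta'|\lesssim A,\quad|\beta''|\lesssim1,\quad V'(x_0)=0,\quad-V''\approx1,\quad A\lesssim V(x_0)\le c_2A^2,
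$$
where $c_2$ is sufficiently small and $A$ is large. Let $u$ be a real function on $\cI\cap(\frac12+\bZ)$ with $\sum u^2\le1$, which satisfies at interior points
\begin{equation}\label{rec}
\beta(x+\tfrac12)u(x+1)+\beta(x-\tfrac12)u(x-1)=(2\beta(x)-V(x))u(x).
\end{equation}
Then, for $|x-x_0|\le c_1A/2$,
$$
u(x)^2\lesssim\big(|V(x)|+A+(A|x-x_0|)^{2/3}\big)^{-1/2}.
$$
\end{lemma}

\begin{proof}
Put $\xi=V(x_0)^{1/2}$, $V_0=(A\xi)^{2/3}$ and $W=(V^2+V_0^2)^{1/2}$. Then $A\lesssim V_0\lesssim\xi^2$ and $\xi^2-V\approx(x-x_0)^2$. It follows that $(A|x-x_0|)^{2/3}\lesssim W$, so it suffices to prove $u^2\lesssim W^{-1/2}$. With $\nabla u(x)=u(x+1)-u(x)$, the recurrence can also be written as
\begin{equation}\label{div}
\beta(x+\tfrac12)\nabla u(x)-\beta(x-\tfrac12)\nabla u(x-1)=-(V(x)+O(1))u(x).
\end{equation}

We work first on $\cI_0=\{V\ge-V_0\}$, an interval of length $\approx\xi$. Define $\vartheta\approx W^{1/2}/A$ by $2\beta\cos\vartheta=2\beta-W$, and let
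$$
\Psi(x)=(\beta\sin\vartheta)^{-1/2}\exp\Big(i\int_{x_0}^x\vartheta\Big),\qquad|\Psi|^2\approx A^{-1}W^{-1/2}.
$$
Set $L=W/\xi$, so that $L\gtrsim A^{1/3}$ and $\vartheta L\gtrsim1$. Each of the functions $F=\beta,W,\vartheta,|\Psi|$ satisfies $|F^{(j)}|\lesssim FL^{-j}$ for $j=1,2$. Taylor's formula yields
$$
\beta(x\pm\tfrac12)\Psi(x\pm1)=\beta\Psi e^{\pm i\vartheta}\Big(1\mp\tfrac12\vartheta'\cot\vartheta+\tfrac i2\vartheta'+O(L^{-2})\Big).
$$
The first-order terms cancel in the sum over both signs. Both $W-V$ and $\beta L^{-2}$ are $O(V_0^2/W)$. So $\Psi$ solves \eqref{rec} up to an error $O(|\Psi|V_0^2/W)$.

Consider the Wronskian
$w(x)=\beta(x+\frac12)\big(\Psi(x)u(x+1)-\Psi(x+1)u(x)\big)$.
Since $u$ is real and $\beta\operatorname{Im}(\Psi(x+1)\overline{\Psi(x)})\approx1$, taking imaginary parts of $w\overline{\Psi(x)}$ gives
\begin{equation}\label{uw}
|u(x)|\lesssim|\Psi(x)|\min(|w(x)|,|w(x-1)|).
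\end{equation}
Consequently
$$
|w(x)-w(x-1)|\lesssim\frac{V_0^2}{W}|\Psi u|\lesssim\frac{V_0^2}{AW^{3/2}}\min(|w(x)|,|w(x-1)|).
$$
For $\kappa\ge V_0$, the set $\{W\le\kappa\}$ contains $O(\kappa/\xi)$ lattice points of $\cI_0$. Hence $\sum V_0^2A^{-1}W^{-3/2}\lesssim V_0^{3/2}/(A\xi)=1$, and all values of $|w|$ on $\cI_0$ are comparable.

Multiply \eqref{div} by $\chi^2u$, where $\chi$ is a cutoff at scale $\xi$, and sum by parts. This gives
$$
\sum_{|x-x_0|\le c\xi}|\nabla u|^2\lesssim\xi^2A^{-2}+\xi^{-2}\lesssim\xi^2A^{-2}.
$$
In this range $W\approx\xi^2$, and so $|w|^2\lesssim A^3\xi^{-1}(|\nabla u|^2+\xi^2A^{-2}u^2)$. Averaging gives $|w|^2\lesssim A$. By \eqref{uw}, $u^2\lesssim W^{-1/2}$ on $\cI_0$.

Finally, let $x_1$ and $x_2$ be the last lattice points of $\cI_0$ and $\cI$. Between them $V<-V_0$, so \eqref{div} obeys the maximum principle. The functions $e^{\pm\gamma x}$ are supersolutions if $\gamma=cV_0^{1/2}/A$ with $c$ small. Thus
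$$
|u(x)|\lesssim V_0^{-1/4}e^{-\gamma(x-x_1)}+e^{-\gamma(x_2-x)}.
$$
Here $W(x)\lesssim V_0(1+\gamma(x-x_1))^2$, and the last term is $O(e^{-c\sqrt A})$ for $x\le x_0+c_1A/2$. This proves the bound to the right of $\cI_0$. The left side is symmetric.
\end{proof}

Identify $S^3$ with $SU(2)$. Let $\mathsf V_D$ be the irreducible representation of dimension $D$, on which the Casimir operator equals $(D^2-1)/4$. It has an orthonormal basis $e_x$, $x=\frac12,\dots,D-\frac12$, where $e_x$ has weight $D/2-x$. The ladder operators connect $e_{x-1/2}$ and $e_{x+1/2}$ with coefficient $\sqrt{x(D-x)}$. With $D_a=k_a+k_a'$, the elements of $\cH^a$ are the matrix coefficients
$$
f_a(z)=\sqrt{D_a}\,\langle z\cdot e_{k_a},v_a\rangle,\qquad v_a\in\mathsf V_{D_a},\qquad\|f_a\|_2=\|v_a\|.
$$
Let $\Pi_D$ project $\mathsf V_{D_a}\otimes\mathsf V_{D_b}$ onto its component of dimension $D=D_a+D_b-1-2j$, and put $C_{ab}^D=\|\Pi_D(e_{k_a}\otimes e_{k_b})\|$. By Schur orthogonality, the component $(f_af_b)_D$ of degree $D-1$ of the product satisfies
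\begin{equation}\label{prod}
\|(f_af_b)_D\|_2^2=\frac{D_aD_b}D(C_{ab}^D)^2\|\Pi_D(v_a\otimes v_b)\|^2.
\end{equation}
Set $\rho_a=\sqrt{k_ak_a'}$ and $\alpha_{ab}=|k_ak_b'-k_bk_a'|/(AB)$, and define $\varphi_{ab}^D>0$ by
$$
(\varphi_{ab}^D)^2=\frac{\big|(\rho_a+\rho_b)^2+\frac14\big((m_a+m_b)^2-D^2-1\big)\big|}{AB}+\frac1A+\Big(\frac{\alpha_{ab}}A\Big)^{2/3}.
$$

\begin{lemma}\label{CG}
If $\eps_0$ is small, $a,b\in\Gamma$ and $0\le j\le2\eps_0A$, then $(C_{ab}^D)^2\lesssim(A\varphi_{ab}^D)^{-1}$.
\end{lemma}

\begin{proof}
Let $\kappa=k_a+k_b$. Let $\sum_xu(x)e_x\otimes e_{\kappa-x}$ be a real unit vector spanning the corresponding weight space of $\mathsf V_D$, so that $C_{ab}^D=|u(k_a)|$. Put
$$
R_1(x)=\sqrt{x(D_a-x)},\qquad R_2(x)=\sqrt{(\kappa-x)(D_b-\kappa+x)}.
$$
On this weight space of the tensor product, the Casimir operator is tridiagonal. Its diagonal entries are $R_1^2+R_2^2+\frac14(m_a+m_b)^2-\frac12$, and its off-diagonal entries are $(R_1R_2)(x\pm\frac12)$. So $u$ satisfies \eqref{rec} with
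$$
\beta=\frac ABR_1R_2,\qquad V=\frac AB\Big((R_1+R_2)^2+\tfrac14\big((m_a+m_b)^2-D^2-1\big)\Big).
$$
The sum $R_1+R_2$ has its maximum at $x_0=\kappa D_a/(D_a+D_b)$, where
$$
V(x_0)=\frac A{4B}\big((D_a+D_b)^2-D^2-1\big)\approx(j+1)A.
$$
For $|x-x_0|\le c_1A$ we have $R_i\approx N$, $|R_i'|\lesssim N/A$ and $-R_i''\approx N/A^2$. Hence $|R_1'+R_2'|\lesssim c_1N/A$, and $-V''\approx1$ if $c_1$ is a small absolute constant. Finally $|k_a-x_0|\approx A\alpha_{ab}\lesssim\eps_0A$. For small $\eps_0$, Lemma \ref{wkb} applies at $x=k_a$ and gives the result.
\end{proof}

\step3 Let $L=\lfloor\eps_0A\rfloor$. We prove Proposition \ref{S3} for $f=\sum f_a$, assuming that each $v_a$ lies in the span of the $L$ highest weight vectors. Then $\Pi_D(v_a\otimes v_b)=0$ unless $j\le2L$.

Put $\nu_a=\|f_a\|_2$. For dyadic $A^{-1/2}\lesssim\varphi\lesssim1$, let $g_{ab}$ be the sum of the $(f_af_b)_D$ with $\varphi\le\varphi_{ab}^D<2\varphi$. By \eqref{prod} and Lemma \ref{CG},
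$$
\|g_{ab}\|_2^2\lesssim\frac B{A\varphi}\nu_a^2\nu_b^2.
$$
The function $(e^{it\cL}f)^2$ is the sum of the $O(\log B)$ functions $G_\varphi=\sum_{a,b}e^{it(\lambda_a+\lambda_b)}g_{ab}$. By orthogonality,
\begin{equation}\label{quad}
\|G_\varphi\|_{L^2(\bT\times S^3)}^2\lesssim\frac B{A\varphi}\sum\nu_a\nu_b\nu_c\nu_d,
\end{equation}
where the sum is over the quadruples such that
$$
m_a+m_b=m_c+m_d,\qquad\rho_a^2+\rho_b^2=\rho_c^2+\rho_d^2,
$$
and $\varphi_{ab}^D,\varphi_{cd}^D<2\varphi$ for some common $D$.

The last condition gives $|(\rho_a+\rho_b)^2-(\rho_c+\rho_d)^2|\lesssim\varphi^2N^2$. As in the C\'ordoba--Fefferman argument for the parabola, it follows that $|(\rho_a-\rho_b)^2-(\rho_c-\rho_d)^2|\lesssim\varphi^2N^2$. Exchanging $c$ and $d$ if necessary, we get
$$
|\rho_a-\rho_c|+|\rho_b-\rho_d|\lesssim\varphi N.
$$
The same condition gives $\alpha_{ab},\alpha_{cd}\lesssim\min(1,\varphi^3A)\le\varphi A^{1/3}$. Since $m/\rho=\sqrt{k'/k}-\sqrt{k/k'}$, we have
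$$
m_a=\frac{\rho_a}{\rho_a+\rho_b}(m_a+m_b)+O(\alpha_{ab}B),
$$
and similarly for $m_c$. Hence $|m_a-m_c|=|m_b-m_d|\lesssim\varphi B^{4/3}$.

We can thus cover $\Gamma$, with bounded overlap, by sets $\cQ$ as in Lemma \ref{arith}, so that each of the pairs $\{a,c\}$ and $\{b,d\}$ lies in one of them. Let $U_\cQ$ be the associated sums. As $\nu\ge0$, the sum in \eqref{quad} is at most
$$
2\sum_{\cQ,\cQ'}\int_{\bT^2}|U_\cQ|^2|U_{\cQ'}|^2\le2\Big(\sum_\cQ\|U_\cQ\|_4^2\Big)^2\lessapprox\varphi B\|f\|_2^4.
$$
So $\|G_\varphi\|_2^2\lessapprox B^2A^{-1}\|f\|_2^4$, as required.

\step4 Now let $f$ be arbitrary. Let $\Pi$ project each $\cH^a$ onto the $L$-dimensional subspace used in Step 3. For $g\in SU(2)$ set
$f^g=\sum_a(D_a/L)\,\Pi(f_a\circ g)$. By Schur's lemma, the average of the conjugates of $\Pi$ on $\cH^a$ is $L/D_a$ times the identity. Therefore
$$
e^{it\cL}f(z)=\int e^{it\cL}f^g(g^{-1}z)\,dg,\qquad\int\|f^g\|_2^2\,dg\lesssim\frac BA\|f\|_2^2.
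$$
Since also $\|f^g\|_2\lesssim(B/A)\|f\|_2$, we get $\int\|f^g\|_2^4\,dg\lesssim(B/A)^3\|f\|_2^4$.

The functions $f^g$ are spatially concentrated. Up to exchanging $z_1$ and $z_2$, any $F\in\Pi\cH^a$ is a combination of monomials $z_1^iz_2^{\ell-i}\bar z_1^{i'}\bar z_2^{\ell'-i'}$ with $\ell-i+i'<L$. Hence
$$
F(e^{i\omega_1}\sin\theta,e^{i\omega_2}\cos\theta)=(\cos\theta)^{\ell+\ell'}G(\tan\theta),
$$
where $G$ is a polynomial of degree at most $\ell+L$. Put $t_0=\sqrt{A/B}$. On $[-t_0,t_0]$ we have $|G|\le e^{CA}\|F\|_\infty$. For $|z_1|=\kappa t_0$ with $\kappa\ge1$, Chebyshev's bound on the growth of polynomials gives
$$
|F(z)|\le e^{CA}(2\kappa)^{\ell+L}(1-\kappa^2t_0^2)^{(\ell'-L)/2}\|F\|_\infty\le(2\kappa)^{CA}e^{-cA\kappa^2}\|F\|_\infty.
$$
Thus $e^{it\cL}f^g=O_\eps(B^{-10}\|f\|_2)$ outside $\{|z_1|\le B^\eps t_0\}$, a set of measure at most $B^{2\eps}A/B$. H\"older's inequality in $g$ and Step 3 now give
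$$
\|e^{it\cL}f\|_4^4\lessapprox\Big(\frac AB\Big)^3\int\|e^{it\cL}f^g\|_4^4\,dg+\|f\|_2^4\lessapprox\frac{B^2}A\|f\|_2^4.
$$
This proves Proposition \ref{S3}.\qed

\section{The main estimate}\label{higher}

\begin{proposition}\label{crit}
Let $n\ge1$ and $q_*=2(n+1)/n$. If $f$ has spectrum in an $(A,B)$-block $\Gamma$, then
$$
\|e^{it\cL}f\|_{L^4(\bT,L^{q_*})}\lessapprox\cS^{1/Q}A^{-1/2}\|f\|_2.
$$
\end{proposition}

For $n=1$ this is Proposition \ref{S3}. Let $n\ge2$, and assume, as we may, that $B$ is large. Step 1 reduces the proposition to an $L^2$ bound and an $L^4$ bound. The first is proved in Step 2 and the second in Steps 3--5.

\step1 Let $T$ be the operator on $\bT\times S^{2n+1}$ with kernel $K(t-t',\langle z,w\rangle)$, where $K(t,\zeta)=\sum_\Gamma e^{it\lambda_a}Z_a(\zeta)$. By duality we must show that
\begin{equation}\label{TT}
\|T\|_{L^{4/3}L^{q_*'}\to L^4L^{q_*}}\lessapprox\cS^{1/(n+1)}A^{-1}=BA^{-1/(n+1)}.
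\end{equation}
We decompose the kernel as in the Stein--Tomas argument. Write $1=\sum\chi_\varrho(\zeta)$ on the closed unit disc, where $\varrho=2^j/N\le2$, $j\ge0$, and $\chi_\varrho$ is radial and supported in $\{1-|\zeta|^2\le4\varrho^2\}$. For $j\ge1$ we take $\chi_\varrho=\chi((1-|\zeta|^2)/\varrho^2)$, with $\chi$ smooth and supported in $[\frac14,4]$. Let $T_\varrho$ have kernel $\chi_\varrho K$, so that $T=\sum PT_\varrho P$. We shall prove
\begin{align}
\|T_\varrho F\|_{L^4L^2}&\lessapprox\varrho\sqrt{B/A}\,\|F\|_{L^{4/3}L^2}&&\text{for $F$ with spectrum in $\tilde\Gamma$},\label{L2}\\
\|PT_\varrho PF\|_{L^4L^4}&\lessapprox(N/\varrho)^{\frac{n-1}2}BA^{-\frac12}\|F\|_{L^{4/3}L^{4/3}}&&\text{for $j\ge1$}.\label{L4}
\end{align}
For $j\ge1$, interpolation with weights $\frac{n-1}{n+1}$ and $\frac2{n+1}$ gives the bound \eqref{TT} for $PT_\varrho P$, since the powers of $\varrho$ cancel. For $j=0$ we have $\varrho\sqrt{B/A}=1/A$, and the same bound follows from \eqref{L2} and \eqref{bern}. There are $O(\log B)$ values of $\varrho$, so \eqref{TT} follows.

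\step2 The operator $T_\varrho$ commutes with $U(n+1)$. On functions of $t$ with values in $\cH^b$, it is convolution with
$$
\sum_{a\in\Gamma}c_{ab}e^{it\lambda_a},\qquad c_{ab}=\frac1{d_b}\int\chi_\varrho Z_a\overline{Z_b}\,dz.
$$
We have $c_{ab}=0$ unless $m_a=m_b$. In that case $b\in\tilde\Gamma$ forces $k_b\approx A$ and $k_b'\approx B$, so $|c_{ab}|\lesssim\varrho\sqrt{B/A}$ by Lemma \ref{zonal}(ii). By \eqref{squares} and its dual, the convolution has norm $\lessapprox\varrho\sqrt{B/A}$ from $L^{4/3}(\bT)$ to $L^4(\bT)$. Expanding $F$ in an orthonormal basis of harmonics and using Minkowski's inequality twice, we obtain \eqref{L2}.

\step3 Fix $\varrho$ with $j\ge1$, and set
$$
H(t,\zeta)=(1-|\zeta|^2)^{n-1}\chi_\varrho(\zeta)K(t,\zeta).
$$
In this step we view $H$ as a kernel on $S^3$. For $z,w\in S^3$ put $\zeta=\langle z,w\rangle$ and $\eta=z_1w_2-z_2w_1$. Then $|\eta|=(1-|\zeta|^2)^{1/2}$ is the chordal distance on $\mathbf{CP}^1$. Partition $S^3$ into the Voronoi cells of a maximal $\varrho/20$-separated set for this distance. Write $O\sim O'$ if $O\times O'$ meets the support of $\chi_\varrho$. Each cell has boundedly many partners, and $|\eta|\approx\varrho$ on $O\times O'$ when $O\sim O'$.

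\begin{lemma}\label{ker}
Let $H_i$ be a derivative of $H$ of order $i$ in $\zeta,\bar\zeta$. Then $|H_i|\le C_iB^C(N/\varrho)^i$, with $C$ independent of $i$. For $O\sim O'$, the kernel $H_i(t-t',\langle z,w\rangle)$ defines an operator from $L^{4/3}(\bT\times O')$ to $L^4(\bT\times O)$ of norm
$$
\lessapprox(N/\varrho)^i(N\varrho)^{n-1}BA^{-1/2}.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{zonal}(i), $n!\,K=\partial_\zeta^{n-1}K_1$, where $K_1=\sum_\Gamma e^{it\lambda_a}Z^{(1)}_{\ell+n-1,\ell'}$. Let $X=M_{12}$, acting in $z$. Then
$$
X\zeta=\bar\eta,\qquad X\eta=-\bar\zeta,\qquad X\bar\zeta=X\bar\eta=0.
$$
So $\partial_\zeta=\bar\eta^{-1}X$ and $\partial_{\bar\zeta}=\eta^{-1}\overline X$ on functions of $\zeta$. By induction, $H_i$ is a finite sum of terms
\begin{equation}\label{terms}
\varrho^{\,l-2i}\,\phi(\zeta,\eta/\varrho)\,\mathsf WK_1,\qquad l\le n-1+i,
\end{equation}
where $\mathsf W$ is a word of length $l$ in $X,\overline X$, and $\phi$ is smooth with derivatives bounded uniformly in $\varrho$.

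The word $\mathsf W$ maps $\cH^{\ell+n-1,\ell'}(S^3)$ into $\cH^{\ell+h,\ell'+n-1-h}(S^3)$ for a fixed integer $h$. Its norm there is $O(N^l)$, because $\|Xf\|_2^2+\|\overline Xf\|_2^2=\langle\cL f,f\rangle$ on $S^3$. In particular $|\mathsf WK_1|\lesssim B^CN^l$.

On both of these spaces, the eigenvalue of the sublaplacian of $S^3$ differs from $\lambda_a$ by an affine function of $m$. This changes the flow only by a unimodular factor and a rotation $z\mapsto e^{ict}z$. Hence Proposition \ref{S3} and its dual show that the kernel $\mathsf WK_1$ has norm $\lessapprox N^lBA^{-1/2}$ from $L^{4/3}$ to $L^4$.

After a rotation in $SU(2)$, we have $|z_2|,|w_2|\lesssim\varrho$ on $O\times O'$. There $\phi(\zeta,\eta/\varrho)$ is a uniformly smooth function of the bounded variables $(z_1,z_2/\varrho)$ and $(w_1,w_2/\varrho)$. Expanding it in a Fourier series separates $z$ from $w$, so this factor changes the operator norm by $O(1)$. Both assertions now follow from \eqref{terms}, since $N\varrho\ge1$.
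\end{proof}

\step4 We return to $S^{2n+1}$. Fix a small $\eps>0$ and put $\tau^2=B^{-\eps}\varrho/N$, so that $\tau\le B^{-\eps/2}\varrho$. For $g\in U(n+1)$ use the coordinates
$$
z=g\big(\sqrt{1-|v|^2}\,\hat z,v\big),\qquad w=g\big(\sqrt{1-|v'|^2}\,\hat w,v'\big),
$$
with $\hat z,\hat w\in S^3$ and $v,v'\in\bC^{n-1}$. Then $dz=c(1-|v|^2)\,dv\,d\hat z$. For fixed $z,w$ with $1-|\zeta|^2\ge25\tau^2$, we have the following identity of Blaschke--Petkantschin type:
\begin{equation}\label{BP}
\big|\{g:\ |v|\le\tau,\ |v'|\le\tau\}\big|=c_n\tau^{4n-4}(1-|\zeta|^2)^{1-n}.
\end{equation}

To see this, write $w=\bar\zeta z+(1-|\zeta|^2)^{1/2}e$ with $e\perp z$, and let $\tilde v$ consist of the last $n-1$ coordinates of $g^{-1}e$. For random $g$, the vector $v$ has density $c(1-|v|^2)$. Given $g^{-1}z$, the vector $\tilde v$ is the image of a uniform point of the unit ball of $\bC^{n-1}$ under $(I-vv^*)^{1/2}$, whose real Jacobian is $1-|v|^2$. So $(v,\tilde v)$ has constant density on $\{|v|^2+|\tilde v|^2<1\}$. Since $v'=\bar\zeta v+(1-|\zeta|^2)^{1/2}\tilde v$, \eqref{BP} follows.

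By \eqref{BP},
$$
\chi_\varrho K=c\,\tau^{4-4n}\int H\,\mathbf 1_{|v|\le\tau}\mathbf 1_{|v'|\le\tau}\,dg.
$$
In the integrand, $\zeta=\hat\zeta+\Delta$, where $\hat\zeta=\langle\hat z,\hat w\rangle$ and
$$
\Delta=\big(\sqrt{1-|v|^2}\sqrt{1-|v'|^2}-1\big)\hat\zeta+\langle v,v'\rangle.
$$
Thus $\Delta/\tau^2$ is a finite sum of products of bounded functions of the separate variables $v,v',\hat z,\hat w$.

Expand $H(t,\hat\zeta+\Delta)$ by Taylor's formula. Since $\tau^2N/\varrho=B^{-\eps}$, the first part of Lemma \ref{ker} shows that the remainder contributes a kernel of size $O(B^{-10})$, once the order is large in terms of $\eps$. For bounded $\phi$ define
$$
R_gF(t,\hat z)=\tau^{2-2n}\int_{|v|\le\tau}F\big(t,g(\sqrt{1-|v|^2}\,\hat z,v)\big)\phi(v)\,dv.
$$
For two such operators $R,R'$ put
$$
\cI_p(F,G)=\int\sum_{O\sim O'}\|R_gF\|_{L^p(\bT\times O')}\|R_g'G\|_{L^p(\bT\times O)}\,dg.
$$
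By the second part of Lemma \ref{ker}, the Taylor polynomial contributes to $\langle T_\varrho F,G\rangle$ finitely many terms, each of size
\begin{equation}\label{red}
\lessapprox(N\varrho)^{n-1}BA^{-1/2}\,\cI_{4/3}(F,G).
\end{equation}

\step5 It remains to bound $\cI_{4/3}$. Suppose that $\hat z\in O$, $\hat w\in O'$, $O\sim O'$ and $|v|,|v'|\le\tau$. Then $1-|\zeta|^2\approx\varrho^2$. So Fubini's theorem and \eqref{BP} give
\begin{equation}\label{I1}
\cI_1(F,G)\lesssim\varrho^{2-2n}\|F\|_1\|G\|_1.
\end{equation}

For $\cI_2$ we use a restriction theorem of Burq, G\'erard and Tzvetkov \cite[Theorem 3]{BGT2}. If $\Sigma$ is a smooth submanifold of codimension two in a compact manifold, and $f$ is a Laplace--Beltrami eigenfunction of frequency $\kappa$, then
$$
\|f\|_{L^2(\Sigma)}^2\lesssim(1+\kappa)\log(2+\kappa)\|f\|_2^2.
$$
Fix $\hat z$ and let $\Sigma$ be the unit sphere of $\bC\hat z\oplus\bC^{n-1}$. Let $f\in\cH^b$ with $b\in\tilde\Gamma$. Since $|f|$ is invariant under $z\mapsto e^{i\omega}z$, Cauchy--Schwarz gives
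$$
|R_{\mathrm{Id}}f(\hat z)|^2\lesssim\tau^{2-2n}\|f\|_{L^2(\Sigma)}^2\lessapprox\tau^{2-2n}(k_b+k_b')\|f\|_2^2\approx(N\tau)^{2-2n}d_b\|f\|_2^2.
$$
Now $R_gf=R_{\mathrm{Id}}(f\circ g)$. By Schur orthogonality,
$\int|R_gf(\hat z)|^2dg\lessapprox(N\tau)^{2-2n}\|f\|_2^2$ for every $f$ with spectrum in $\tilde\Gamma$. Integrating in $t$ and $\hat z$, we obtain
\begin{equation}\label{I2}
\cI_2(PF,PG)\lessapprox(N\tau)^{2-2n}\|F\|_2\|G\|_2.
\end{equation}

The quantity $\cI_p(PF,PG)$ is the norm of the bilinear expression
$(\mathbf 1_{O'}R_gPF)\otimes(\mathbf 1_OR_g'PG)$, taken in $L^p((\bT\times S^3)^2)$ and then in $L^1$ with respect to $(g,O,O')$. Since $P$ is bounded on $L^1$, bilinear complex interpolation between \eqref{I1} and \eqref{I2} gives
$$
\cI_{4/3}(PF,PG)\lessapprox(N\tau\varrho)^{1-n}\|F\|_{4/3}\|G\|_{4/3}.
$$
By \eqref{red}, the norm in \eqref{L4} is $\lessapprox\tau^{1-n}BA^{-1/2}$. As $\eps$ is arbitrary, this proves \eqref{L4} and Proposition \ref{crit}.\qed

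\section{The Strichartz estimate}\label{strich}

\begin{proof}[Proof of \eqref{upper}]
Let $\gamma=\min\{(n+1)\delta,\frac12,\frac2p\}$. Interpolate Proposition \ref{crit}, with weight $2\gamma$, against the conservation of the $L^2$ norm. For $f$ with spectrum in a block, this gives
$$
\|e^{it\cL}f\|_{L^{p_1}L^{q_1}}\lessapprox\cS^{\frac12-\frac1{q_1}}A^{-\gamma}\|f\|_2,\qquad\frac1{p_1}=\frac\gamma2,\quad\frac12-\frac1{q_1}=\frac\gamma{n+1}.
$$
Here $p_1\ge p$ and $q_1\le q$. H\"older's inequality in $t$ and \eqref{bern} give $\mathcal C_{p,q}(A,B)\lessapprox\cS^\delta A^{-\gamma}$, which is \eqref{upper}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}]
The flow is $2\pi$-periodic, so we may take $I=[0,2\pi]$. For the part of $v_0$ with spectrum in $\mathcal E$, apply \eqref{sob} at each time. The cone $\mathcal V$ meets only dyadic pieces with $A\approx B$, where the constants depend on $M$. On these pieces $1+\lambda_a\approx B^2$, and \eqref{upper} reads $\mathcal C_{p,q}(A,B)\lessapprox B^{r_{p,q}}$. For $r>r_{p,q}$ they can be summed as a geometric series.
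\end{proof}

\section{Final remarks}\label{final}

\subsection{\it Discussion of optimality}
We prove \eqref{lower} with three examples. Fix a small $c>0$. All three have spectrum in the rectangle
\begin{equation}\label{rect}
A\le\ell+1\le(1+c)A,\qquad B\le\ell'+1\le(1+c)B.
\end{equation}
In the first two, $\ell=A-1$ is fixed. Then $\lambda_{\ell,\ell'}$ is an affine function of $m$, and
$$
|e^{it\cL}f(z)|=|f(e^{-i(2\ell+n)t}z)|.
$$
This is the transport phenomenon of \cite{BGX,GG}. For these two examples it is therefore enough to bound $\|f\|_q/\|f\|_2$ from below.

\smallskip
(a) Let $f=\sum_{\ell'}Z_{\ell,\ell'}(z_1)$, with $\ell'$ as in \eqref{rect}. Then $\|f\|_\infty=\|f\|_2^2\approx\cS/A$. By \eqref{bern},
$$
\|f\|_q\gtrsim\cS^{-1/q}\|f\|_\infty\approx\cS^\delta A^{-1/2}\|f\|_2.
$$

(b) For the term $A^{-(n+1)\delta}$ we may assume, by (a), that $A$ is large. Let $L=cB/\sqrt A$, $h_{\ell'}=z_1^\ell\bar z_2^{\ell'}$, and
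$$
f=\sum_{B\le\ell'+1\le B+L}h_{\ell'}/\|h_{\ell'}\|_2.
$$
Stirling's formula gives
$$
\|h_{\ell'}\|_2^2=\frac{n!\,\ell!\,\ell'!}{(\ell+\ell'+n)!}\approx\sqrt A\,B^{-n}\|h_{\ell'}\|_\infty^2.
$$
Consider the set
$$
E=\Big\{\Big||z_1|^2-\frac A{A+B}\Big|\le\frac{\sqrt A}B,\quad\sum_{j\ge3}|z_j|^2\le\frac1B,\quad|\arg z_2|\le\frac1L\Big\},
$$
whose measure is $\approx A/B^{n+1}$. The function $\ell\log x+\ell'\log(1-x)$ has its maximum within $O(\sqrt A/B)$ of $A/(A+B)$, and its second derivative is $O(B^2/A)$ there. Hence $|h_{\ell'}|\approx\|h_{\ell'}\|_\infty$ on $E$. At each point of $E$, the arguments of the $h_{\ell'}$ differ by at most $1$. So on $E$
$$
|f|\gtrsim L(B^n/\sqrt A)^{1/2}\approx|E|^{-1/2}\|f\|_2.
$$
It follows that $\|f\|_q\gtrsim|E|^{-\delta}\|f\|_2\approx\cS^\delta A^{-(n+1)\delta}\|f\|_2$.

\smallskip
(c) Let $f=\sum Z_a(z_1)$, summed over the whole rectangle \eqref{rect}. Then $\|f\|_2^2\approx\cS$, and $\|e^{it\cL}f\|_\infty\gtrsim\cS$ for $0\le t\le c'/(AB)$. By \eqref{bern},
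$$
\|e^{it\cL}f\|_{L^pL^q}\gtrsim\cS^\delta(AB)^{-1/p}\|f\|_2.
$$

This completes the proof of Theorem \ref{block}. After a translation in time, the examples work on any interval $I$. For $A=B$ large and $1+2c<M$, their spectra lie in $\mathcal V$, so \eqref{str} forces $r\ge r_{p,q}$. For $A=1$, example (a) has spectrum in $\mathcal E$ and $\lambda_a\approx B$. Then \eqref{str} gives $B^{(n+1)\delta}\lesssim B^{s/2}$, that is, $s\ge Q\delta$. Theorem \ref{main} is proved.\qed

\subsection{\it Non-isotropic Sobolev spaces}
The possibility of replacing the mixed norm in \eqref{str} by $\|(1+\cL)^{s/2}v_0\|_2$, for admissible pairs and some $s<2/p$, is raised in \cite[\S6.1]{CP}. Example (a) with $A=1$ excludes it.

\subsection{\it Remaining cases}
Our argument does not decide whether \eqref{str} holds at $r=r_{p,q}$, because the divisor bounds and the dyadic summations cost a factor $B^\eps$. In the finer Theorem \ref{block}, a gap between \eqref{upper} and \eqref{lower} remains when $B/A$ is large and $2/p<\min\{1/2,(n+1)\delta\}$. That gap has no effect on Theorem \ref{main}.

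\end{document}
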